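\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\HH}{{\rm H}}
\newcommand{\MM}{{\rm M}}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Kod}{Kod}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Pointed hyperelliptic curves in arbitrary characteristic]{Pluricanonical maps of the moduli of pointed hyperelliptic curves in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study pluricanonical forms on the moduli space $\HH_{g,n}$ of $n$-pointed hyperelliptic curves over an algebraically closed field. We prove that the Kodaira classification, completed over the complex numbers by Barros and Mullane, holds in every characteristic, including two. Further, we determine exactly which pluricanonical systems define the Iitaka fibration. For $n=4g+6$ all of them do. For $n\geq4g+7$ the $m$-canonical map is birational if and only if $m\geq3$, or $m=2$ and $g\geq3$. For this, we construct explicit forms and bound their order along every divisorial valuation by a dimension count on arcs. In characteristic two we also show that $\HH_{g,n}$ is unirational for all $g$ and $n$.
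\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kodaira dimension records the asymptotic behaviour of the pluricanonical systems of a variety. Knowing it over $\mathbb C$ leaves two questions about a moduli space unanswered. One is which multiples of the canonical class define the Iitaka fibration. The other is whether the answer persists in positive characteristic. For moduli spaces of curves the standard method \cite{HM,Lo} is not suited to either question. It decomposes the canonical class with rational coefficients, and it extends forms to a resolution by the Reid--Tai criterion, which concerns tame group actions.

We answer both questions for the moduli space $\HH_{g,n}$ of hyperelliptic curves of genus $g\geq2$ with $n$ ordered markings. Over $\mathbb C$ this space is uniruled for $n\leq4g+5$, by Benzo \cite{Be} and Agostini--Barros \cite{AB}. Schwarz \cite{Sc} studied the positivity of its canonical class. Barros and Mullane \cite[Thm.~1.1]{BM} proved that its Kodaira dimension is $4g+3$ for $n=4g+6$ and maximal for $n\geq4g+7$. Our first result removes the hypothesis on the ground field.

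\begin{theorem}\label{thm:kod}
Over an algebraically closed field of any characteristic, and for all $g\geq2$,
\[
\Kod(\HH_{g,n})=\begin{cases}
-\infty&\text{if }n\leq4g+5,\\
4g+3&\text{if }n=4g+6,\\
2g-1+n&\text{if }n\geq4g+7.
\end{cases}
\]
\end{theorem}

Here pluricanonical forms are required to be regular along \emph{every} divisorial valuation. The statement is therefore birational and does not presuppose resolution of singularities. The last two cases follow from a sharp effective statement, which to our knowledge is also new over $\mathbb C$.

\begin{theorem}\label{thm:maps}
Let $g\geq2$ and $m\geq1$. In every characteristic the following hold.
\begin{enumerate}
\item[(i)] For $n=4g+6$, the $m$-canonical map of $\HH_{g,n}$ is birationally equivalent to the map $\HH_{g,n}\dashrightarrow\MM_{0,n}$ recording the images of the markings in $\pp^1$.
\item[(ii)] For $n\geq4g+7$, the $m$-canonical map of $\HH_{g,n}$ is birational onto its image if and only if $m\geq3$, or $m=2$ and $g\geq3$.
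\end{enumerate}
\end{theorem}

The condition in (ii) says that $\omega_C^{\otimes m}$ is very ample on a hyperelliptic curve $C$ of genus $g$. Thus the only obstruction is the one visible on a fibre of $\HH_{g,n}\to\HH_{g,n-1}$. Over $\mathbb C$ and for sufficiently divisible $m$, part (i) is implicit in \cite[Section 6]{BM}.

The proof in \cite{BM} uses admissible double covers and the Reid--Tai criterion. The former are not available in characteristic two, and wild automorphisms also occur in odd characteristics $p\leq2g+1$. We work instead with equations $y^2+h(x)y=f(x)$ and marked points $(x_i,y_i)$. Put $[ij]=x_i-x_j$, and for a set $I$ of markings let $\Delta(I)=\prod_{i<j\in I}[ij]$. Partition $4g+6$ markings into four \emph{blocks} $I_1,\dots,I_4$ of size $g$ and a set $\Sigma$ of size six. Let $Q$ be a product of brackets on $\Sigma$ in which every index occurs $g-1$ times. We call
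\begin{equation}\label{eq:basic}
\Phi=Q\cdot\Delta(I_1)\Delta(I_2)\Delta(I_3)\Delta(I_4)
\end{equation}
a \emph{basic covariant}. Write $dh\wedge df$ for the standard volume form on the space of equations.

\begin{theorem}\label{thm:basic}
For every basic covariant $\Phi$, the form
\[
\Phi\cdot dh\wedge df\wedge\bigwedge_{i=1}^{4g+6}\frac{dx_i}{2y_i+h(x_i)},
\]
divided by the volume form of the group of coordinate changes, is a canonical form on $\HH_{g,4g+6}$ that is regular along every divisorial valuation.
\end{theorem}

For $g=2$ over $\mathbb C$, the existence of holomorphic $17$-forms on $\overline{\MM}_{2,14}$ is known, see \cite{FP}. To prove Theorem \ref{thm:basic} we follow the principle that discrepancies are codimensions in arc spaces, cf.\ \cite{ELM}. N\'eron's smoothening process \cite[Ch.~3]{BLR} measures the pole contributed by each marking, and interpolation at $g+2$ markings at a time shows that these poles are compensated. In characteristic two the interpolation is carried out modulo squares.

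For larger $n$ we multiply these forms by logarithmic differentials in the remaining markings, and take products in which the poles cancel. Here we use the behaviour of relative canonical sheaves under base change, as in Viehweg \cite{Vi} and Chen--Zhang \cite[Section 2.1]{CZ}.

In positive characteristic the Kodaira dimension does not control uniruledness; see \cite{Sa} for a discussion in the case of $\overline{\MM}_{1,n}$. That part of the complex picture does change.

\begin{proposition}\label{prop:unirational}
In characteristic two, $\HH_{g,n}$ is unirational for all $g\geq2$ and $n\geq0$.
\end{proposition}

So in characteristic two these spaces are both unirational and of general type when $n\geq4g+7$. We do not address uniruledness in odd characteristic.

\subsection*{Outline}
In Section \ref{sec:equations} we describe pluricanonical forms by covariants and obtain the upper bounds. Section \ref{sec:extension} contains the proof of Theorem \ref{thm:basic}, and Section \ref{sec:log} explains how to add markings. In Section \ref{sec:maps} we prove Theorems \ref{thm:kod} and \ref{thm:maps}, assuming one statement in characteristic two. That statement and Proposition \ref{prop:unirational} are proved in Section \ref{sec:two}.

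\subsection*{Conventions}
The ground field $k$ is algebraically closed and $g\geq2$. We write $K_n$ for the function field of the coarse space $\HH_{g,n}$, and set
\[
r=n-(4g+6).
\]
A \emph{divisorial valuation} of a function field $K/k$ is the order of vanishing along a prime divisor on a normal model. Up to scaling, its restriction to a subfield is trivial or divisorial, and its extensions to a finite extension are divisorial. An $m$-canonical form of $K$ is an element of $(\det\Omega_{K/k})^{\otimes m}$. It is \emph{regular} if it has no pole along any divisorial valuation. If $K$ has a smooth proper model $Y$, the regular forms are the sections of $\omega_Y^{\otimes m}$.

When non-zero regular $m$-canonical forms exist, $K^{(m)}\subset K$ denotes the field generated by their ratios, that is, the function field of the image of the $m$-canonical map. The Kodaira dimension is the maximum of $\trdeg_kK^{(m)}$, or $-\infty$ if there are no such forms, cf.\ \cite{Lu}. Note that $K^{(m)}\subset K^{(m+m')}$ if there is a non-zero regular $m'$-canonical form. A \emph{matching} on a set of markings is a product of brackets in which every index occurs once.

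\section{Pointed equations and the hyperelliptic locus}\label{sec:equations}

Let $V_d$ be the space of polynomials in $x$ of degree at most $d$. A pair $(h,f)\in V_{g+1}\times V_{2g+2}$ defines a curve
\[
F=y^2+h(x)y-f(x)=0
\]
in the total space of $\OO_{\pp^1}(g+1)$. The smooth connected group $G=V_{g+1}\rtimes({\rm GL}_2/\mu_{g+1})$ acts on this surface and on the equations. It is generated by the translations $y\mapsto y+q(x)$, the scalings $y\mapsto\lambda y$, and the maps
\[
(x,y)\longmapsto\left(\frac{ax+b}{cx+d},\frac{y}{(cx+d)^{g+1}}\right),\qquad ad-bc=1.
\]
In every characteristic, the stack of smooth hyperelliptic curves is the quotient by $G$ of the open set of smooth equations, cf.\ \cite{LK}. We put
\[
w=F_y=2y+h(x),\qquad\eta=dx/w=-dy/F_x.
\]

Let $X_n$ be the variety of tuples $(F,p_1,\dots,p_n)$, where each $p_i=(x_i,y_i)$ is a smooth point of the affine curve $F=0$. It is smooth and irreducible, and it carries the regular top form
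\[
\Omega=dh\wedge df\wedge\eta_1\wedge\dots\wedge\eta_n.
\]
For $n\geq1$ the generic pointed curve has no automorphisms and so is defined over $K_n$. Its quotient by the involution has a rational point, so it has an equation over $K_n$. Any such equation gives an identification $k(X_n)=K_n(G)$.

We call $\Phi\in k(X_n)$ a \emph{covariant of degree $m$} if it is invariant under translations, is multiplied by $\lambda^{mr}$ under scalings, and is multiplied by $\prod_i(cx_i+d)^{-m(g-1)}$ under ${\rm SL}_2$. Basic covariants have degree one. The form $\Omega$ is invariant under translations and is multiplied by $\prod_i(cx_i+d)^{g-1}$ under ${\rm SL}_2$. Under scalings it has weight $(g+2)+2(2g+3)-n=g+2-r$. Hence $\Phi\Omega^m$ transforms by the same character as $\nu^m$ does under left multiplication, where $\nu$ is a right invariant volume form on $G$. It follows that
\begin{equation}\label{eq:descent}
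\Phi\,\Omega^m=\nu^m\otimes\omega_\Phi
\end{equation}
for a unique $m$-canonical form $\omega_\Phi$ of $K_n$. We have $\omega_{\Phi\Phi'}=\omega_\Phi\omega_{\Phi'}$, and up to sign the construction commutes with permutations of the markings.

For a non-empty set $Z$ of markings, let $K_Z\subset K_n$ be the function field of the moduli space that remembers only $Z$. If $T=Z^c$ and $C$ is the generic curve over $K_Z$, then $K_n=K_Z(C^T)$. Suppose $\Phi$ is a covariant of degree $m$ in the markings $Z$, and $\sigma\prod_{j\in T}\eta_j^m$ is a $G$-invariant relative form. Then by construction
\begin{equation}\label{eq:forget}
\omega_{\Phi\sigma}=\pm\,\omega_\Phi\otimes\sigma\prod_{j\in T}\eta_j^m.
\end{equation}

\subsection{A model fibred in intersections of quadrics}
Assume $n\geq2g+3$. Fix distinct constants $x_1,x_2,x_3$, and let $B\subset\MM_{0,n}$ be the open set of tuples of distinct $x_i\in\mathbb A^1$. A unique translation achieves $y_1=\dots=y_{g+2}=0$. Let $\pp^{n-1}$ have coordinates $(h,y_{g+3},\dots,y_n)$. Define $Y\subset\pp^{n-1}\times B$ by the $n-2g-3$ quadrics expressing that the $y_i^2+h(x_i)y_i$ are the values $f(x_i)$ of some $f\in V_{2g+2}$. Away from characteristic two these are diagonal quadrics in the $w_i$, of the kind studied in \cite{Te}.

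\begin{proposition}\label{prop:upper}
If $n\leq4g+5$, then $K_n$ has no non-zero regular pluricanonical form. If $n=4g+6$, then all ratios of regular $m$-canonical forms lie in $k(B)$.
\end{proposition}

\begin{proof}
Let $n\geq2g+3$. We first show that $Y$ is smooth over $k$, of the expected codimension. The scheme defined by $F(x_i,y_i)=0$ in $V_{g+1}\times V_{2g+2}\times\mathbb A^n\times B$ is the product of $V_{g+1}$ with the relative affine cone over $Y$. On this cone, $F=(y-q)^2$ forces $q(x_i)=0$ for $i\leq g+2$, which happens only at the vertex.

If $F$ is not a square, the singular points of $F=0$ lie over at most $g+1$ values of $x$. Indeed, these values are multiple roots of $h^2+4f$ if ${\rm char}\,k\neq2$. In characteristic two they are roots of $h$, or of the square $f'$ when $h=0$. So all but at most $g+4\leq2g+3$ of the equations $F(x_i,y_i)=0$ have a non-zero partial derivative in a variable $x_i$ or $y_i$ occurring in no other equation. The remaining ones impose independent conditions on $f$. This proves smoothness.

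The generic fibre of $Y\to B$ is thus a regular complete intersection of dimension $2g+2$. It is connected, hence integral, and its function field is $K_n$. By adjunction $\omega_Y$ restricts to $\OO(2(n-2g-3)-n)=\OO(r)$ on it. The powers of this sheaf have no sections if $r<0$, and their sections are $k(B)$ if $r=0$.

Finally, $Y=\pp^{n-1}\times B$ for $n=2g+3$. Hence for smaller $n$ there is a separable dominant rational map from a projective space to $\HH_{g,n}$. A regular form pulls back to a global section of some $(\Omega^j)^{\otimes m}$ with $j>0$, and so vanishes.
\end{proof}

\section{Extending canonical forms}\label{sec:extension}

In this section $n=4g+6$. We fix a basic covariant $\Phi$ and a divisorial valuation ring $R_0\subset K_n$, and show that $\omega_\Phi$ has no pole at $R_0$.

\subsection{The choice of an equation}
Choose the coordinate $x$ so that the smallest closed disc containing at least four of the $x_i$, $i\in\Sigma$, is $R_0$. Then no more than three of these six points have the same reduction in $\pp^1$. After applying an element of ${\rm PGL}_2(k)$, all $x_i$ lie in $R_0$. List $\Sigma$ one residue class after another, and pair the $j$-th element with the $(j+3)$-th. This splits $\Sigma$ into three \emph{pairs} $\{a,b\}$ for which $[ab]$ is a unit.

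Call an integral equation over a discrete valuation ring with uniformiser $\pi$ \emph{minimal} if $F\notin(\pi,y-q)^2$ for all integral $q\in V_{g+1}$. If $F\in(\pi,y-q)^2$, the substitution $y=q+\pi y'$ gives a new integral equation and lowers the valuation of the non-zero integral element $w_1$. So we may choose a minimal equation over $R_0$.

Let $R\subset K_n(G)=k(X_n)$ be the local ring of $G\times{\rm Spec}\,R_0$ at the generic point of the special fibre. Denote its valuation by $v$ and its residue field by $\kappa$. By \eqref{eq:descent}, we must show that $\Phi\Omega$ has no pole at $R$.

The tautological tuple $(F,p_1,\dots,p_n)$ over $k(X_n)$ differs from the chosen one by the generic element of $G(R)$. It is again integral, and $v([ab])=0$ for the three pairs. It is also minimal. Indeed, minimality is invariant under $G(R)$. For the equation over $R_0$, the condition $F\in(\pi,y-q)^2$ depends only on the reduction of $q$. This reduction is algebraic over the residue field of $R_0$, which is algebraically closed in $\kappa$.

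\subsection{The generic arc}
Let $N=3g+5+n$, and let $u_1,\dots,u_N\in R$ be \'etale coordinates with $u_1$ a uniformiser. The \emph{weight} of a top form is
\[
\wt\left(a\,\frac{du_1}{u_1}\wedge du_2\wedge\dots\wedge du_N\right)=v(a).
\]
A form has no pole precisely when its weight is positive.

Let $u_{j0}\in\kappa$ be the reduction of $u_j$. Take indeterminates $u_{jl}$ for $l\geq1$, let $E$ be an algebraic closure of $\kappa(u_{jl})$, and put $\OO=E[[t]]$. There is a unique local embedding $R\subset\OO$ over $k$ that induces $\kappa\subset E$ and sends $u_j$ to $\sum_lu_{jl}t^l$. The $t$-adic valuation extends $v$.

\begin{lemma}\label{lem:arc}
Let $z_1,\dots,z_N\in R$ and $l_1,\dots,l_N\geq0$. The coefficients of the truncated series $z_j\bmod t^{l_j}$ generate a field of transcendence degree at least $\sum_jl_j-\wt(dz_1\wedge\dots\wedge dz_N)$ over $k$.
\end{lemma}

\begin{proof}
For $(j,l)\neq(1,0)$, apply the derivation $\partial/\partial u_{jl}$ of $\kappa(u_{jl})$ to the coefficients of a series. On $R$ this acts as $t^l\partial/\partial u_j$. So the derivatives of the vector of coefficients span the image in $\bigoplus_j\OO/t^{l_j}$ of the submodule of $\OO^N$ generated by
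\[
u_1\,\partial z/\partial u_1,\ \partial z/\partial u_2,\ \dots,\ \partial z/\partial u_N.
\]
This submodule has colength $\wt(dz_1\wedge\dots\wedge dz_N)$. The rank of a Jacobian matrix is a lower bound for the transcendence degree.
\end{proof}

\begin{lemma}\label{lem:minimal}
The equation $F$ is minimal over $\OO$.
\end{lemma}

\begin{proof}
Suppose $F\in(t,y-q)^2$, where we may take $q\in E[x]$. It suffices to show that $q\in\kappa[x]$, since a lift of $q$ then contradicts minimality over $R$. If ${\rm char}\,k\neq2$, then $q=-\bar h/2$, where the bar denotes reduction.

In characteristic two we have $\bar h=0$ and $q^2=\bar f$, so $q$ is algebraic over $\kappa$. The vanishing of the coefficient of $t$ in $q^2+hq-f$ reads
\[
\sum_ju_{j1}\left(q\,\overline{\partial h/\partial u_j}-\overline{\partial f/\partial u_j}\right)=0.
\]
The $u_{j1}$ are algebraically independent over $\kappa$, so each summand vanishes. For $j\geq2$ we get $\partial\bar f/\partial u_{j0}=0$. Hence the coefficients of $\bar f$ are squares in $\kappa$, as required.
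\end{proof}

\subsection{The contribution of the markings}
Fix $i$. As long as $p_i$ reduces to a singular point of the special fibre $\bar F=0$, we change coordinates as follows. By Taylor expansion at $p_i$, the surface $F=0$ over $\OO$ is singular at $\bar p_i$. There are two cases.
\begin{enumerate}
\item[(a)] The surface has infinitely many singular points on the special fibre. Then $\bar F=(y-q)^2$ with $q\in E[x]$, and $F\in(t,y-q)^2$. We substitute $y=q+ty'$.
\item[(b)] It has finitely many. We substitute $x=\bar x_i+tx'$ and $y=\bar y_i+ty'$.
\end{enumerate}
In both cases $t^{-2}F$ is an integral equation of the same shape, and $p_i$ is an integral point of it. The constants in the substitution are algebraic over the field generated by the coefficients of $F\bmod t^2$. Each step lowers $v(F_y(p_i))$ by one, so the process stops.

Let $e_i$ be the number of steps and $\delta_i$ the number of steps of type (b). The composite substitution has the form
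\[
x=c_i+t^{\delta_i}x',\qquad y=q_i+t^{e_i}y',\qquad F=t^{2e_i}F_i(x',y'),
\]
where $c_i$ is the truncation of $x_i$ modulo $t^{\delta_i}$, and $q_i\in\OO[x']$ has degree at most $g+1$. The point $p_i=(x_i',y_i')$ reduces to a smooth point of $\bar F_i=0$. Let $v_i$ be the Gauss valuation on $E((t))[x]$ given by the minimal valuation of the coefficients with respect to $x'$. Then
\begin{equation}\label{eq:conditions}
v_i(h+2q_i)\geq e_i,\qquad v_i(q_i^2+hq_i-f)\geq2e_i.
\end{equation}

Fix $l\gg0$ and then an even integer $M\gg l$. Let $k_M\subset E$ be generated over $k$ by the coefficients of $h,f\bmod t^M$, and put
\[
\beta=(3g+5)M-\trdeg_kk_M.
\]

\begin{lemma}\label{lem:points}
We have $\wt(\Omega)\geq\beta+\sum_{i=1}^n(\delta_i-e_i)$.
\end{lemma}

\begin{proof}
Put $l'=l-\delta_i$ and $\rho=v(w_i)-e_i$, the valuation of $\partial F_i/\partial y'$ at $p_i$. The coefficients of $c_i$ and of $F_i\bmod t^{l'}$ are algebraic over $k_M$. We claim that those of $x_i'\bmod t^{l'}$ have transcendence degree at most $l'-\rho$ over $k_M$.

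This is clear if $\rho=0$. Otherwise $\partial F_i/\partial x'$ is a unit at $p_i$. Let $y^\circ$ be the truncation of $y_i'$ modulo $t^{l'-\rho}$. As $l'\geq2\rho$, we have $F_i(x_i',y^\circ)\equiv0\bmod t^{l'}$. Thus $x_i'\bmod t^{l'}$ is a simple root of $F_i(\,\cdot\,,y^\circ)$. By Hensel's lemma its coefficients are algebraic over $k_M$ and the $l'-\rho$ coefficients of $y^\circ$. This proves the claim.

Apply Lemma \ref{lem:arc} to the coefficients of $h,f$ modulo $t^M$ and to the $x_i$ modulo $t^l$. It gives $\wt(w_1\cdots w_n\Omega)\geq\beta+\sum_i(\delta_i+v(w_i)-e_i)$.
\end{proof}

\subsection{The contribution of the equation}
Put $d_{ij}=\min\{\delta_i,\delta_j,v([ij])\}$. For a set $A$ of markings let $d(A)=\sum_{i<j\in A}d_{ij}$. Let $k_A$ be the field generated over $k$ by the coefficients of the $c_i$, $i\in A$.

\begin{lemma}\label{lem:count}
Let $A'\subset A$ be sets of $g+1$ and $g+2$ markings. Then
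\begin{equation}\label{eq:count}
\beta+\trdeg_kk_A\ \geq\ 2\sum_{i\in A}e_i+\sum_{i\in A'}(2e_i-\delta_i)-2d(A)-2d(A').
\end{equation}
\end{lemma}

\begin{proof}
We regard the pairs $(h,f)$ over $\OO/t^M$ as an affine space over $E$. It suffices to place our pair in a constructible subset, defined over $k_A$, whose codimension is at least the right hand side.

Choose $\xi_i=x_i+\lambda_it^{\delta_i}$ with $\lambda_i\in E$ general, so that $v(\xi_i-\xi_j)=d_{ij}$. Every polynomial $P$ satisfies
\[
v(P(\xi_i))\geq v_i(P),\qquad v(P'(\xi_i))\geq v_i(P)-\delta_i.
\]
We use the following elementary fact. If $s$ linear forms $L_j$ on $\OO^s$ have determinant of valuation $d$, then the conditions $v(L_j)\geq b_j$ define a submodule of colength at least $\sum b_j-d$.

\textbf{Case 1:} ${\rm char}\,k\neq2$. By \eqref{eq:conditions}, the polynomial $D=h^2+4f$ satisfies $v_i(D)\geq2e_i$. Consider the $2g+3$ linear forms $D(\xi_i)$ for $i\in A$ and $D'(\xi_i)$ for $i\in A'$. Their determinant is a confluent Vandermonde determinant, of valuation $2d(A)+2d(A')$. Since $(h,f)\mapsto(h,D)$ is an automorphism, the bound follows.

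\textbf{Case 2:} ${\rm char}\,k=2$. Let $\Lambda\subset V_{g+1}\otimes\OO$ be defined by $v_i\geq e_i$ for all $i\in A$. Evaluating at the $\xi_i$ shows that its colength is at least
\[
\gamma=\sum_{i\in A}e_i-d(A).
\]
Consider tuples $(h,f,(q_i)_{i\in A})$, where $h\in\Lambda$ and $f$ are taken modulo $t^M$, and $q_i$ is a polynomial of degree at most $g+1$ with $v_i(q_i)\geq0$, taken modulo $v_i\geq e_i$. The conditions $v_i(q_i^2+hq_i+f)\geq2e_i$ are well defined on such tuples. They cut out a closed set $Z$, defined over $k_A$, whose projection contains our pair.

The set $Z$ is stable under $(h,f,q_i)\mapsto(\lambda h,\lambda^2f,\lambda q_i)$. So each of its components contains the origin, and
\[
\dim Z\leq(g+2)M-\gamma+\dim\left(Z\cap\{h=0\}\right).
\]
When $h=0$, the $q_i$ are determined by $f$. Hence $Z\cap\{h=0\}$ maps bijectively onto the additive algebraic group $Z_0$ of those $f$ which, for each $i\in A$, are congruent to the square of some $q_i$ modulo $v_i\geq2e_i$.

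We bound $\dim Z_0$ using the homomorphism $f\mapsto f'$. The derivative is a polynomial of degree at most $g$ in $x^2$, and $v(f'(\xi_i))\geq2e_i-\delta_i$ on $Z_0$. The Vandermonde determinant of the $\xi_i^2$, $i\in A'$, has valuation $2d(A')$. So the image of $Z_0$ has codimension at least
\[
\gamma'=\sum_{i\in A'}(2e_i-\delta_i)-2d(A')
\]
in the space of all derivatives.

If $f'=0$, then $f=\varphi^2+t\psi^2$ for unique $\varphi,\psi\in V_{g+1}\otimes\OO/t^{M/2}$. In $f+q_i^2=(\varphi+q_i)^2+t\psi^2$, the two summands have $v_i$-valuations of different parity. Thus $f\in Z_0$ forces $\psi\in\Lambda$, which is a condition of codimension at least $\gamma$. Altogether $Z_0$ has codimension at least $\gamma+\gamma'$. Therefore $\dim Z\leq(3g+5)M-2\gamma-\gamma'$, and $2\gamma+\gamma'$ is the right hand side of \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
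Let $I$ be one of the four blocks, $\{a,b\}$ one of the three pairs, and $A=I\cup\{a,b\}$. As $[ab]$ is a unit, $d_{ab}=0$, and for $i\in I$ at most one of $d_{ia},d_{ib}$ is non-zero. Hence $\eps_i=\delta_i-d_{ia}-d_{ib}\geq0$. The first $\delta_i-\eps_i$ coefficients of $c_i$ are coefficients of $c_a$ or $c_b$, so
\[
\trdeg_kk_A\leq\delta_a+\delta_b+\sum_{i\in I}\eps_i.
\]
The average of the right hand side of \eqref{eq:count} over $A'=I\cup\{a\}$ and $A'=I\cup\{b\}$ is
\[
4\sum_{i\in I}e_i+3(e_a+e_b)-\sum_{i\in I}\delta_i-\frac{\delta_a+\delta_b}2-4d(I)-3\sum_{i\in I}(\delta_i-\eps_i).
\]
Rearranging, we obtain
\[
\beta+4\Big(d(I)+\sum_{i\in I}(\delta_i-e_i)\Big)+3(\delta_a-e_a+\delta_b-e_b)\ \geq\ \frac32(\delta_a+\delta_b)+2\sum_{i\in I}\eps_i.
\]
The right hand side is non-negative, and it vanishes only if $\delta_i=0$ for all $i\in A$. The average of the left hand side over the twelve choices of a block and a pair is
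\[
\beta+\sum_{j=1}^4d(I_j)+\sum_{i=1}^n(\delta_i-e_i).
\]
Since $v(\Phi)\geq\sum_jd(I_j)$, Lemma \ref{lem:points} shows that this is at most $\wt(\Phi\Omega)$. Thus $\wt(\Phi\Omega)>0$ as soon as some $\delta_i$ is positive.

If all $\delta_i$ vanish, no step of type (b) occurs. By Lemma \ref{lem:minimal} the first step cannot be of type (a) either. So every $p_i$ reduces to a smooth point of $\bar F=0$. Then $R$ has a centre on the smooth variety $X_n$, where $\Phi\Omega$ is regular.
\end{proof}

\section{Logarithmic forms and additional markings}\label{sec:log}

All algebraic closures in this section are taken inside a fixed $\overline{K_n}$, to which we extend each divisorial valuation $v$ of $K_n$. A pluricanonical form of $K_n$ with coefficients in $\overline{K_n}$ is \emph{$v$-integral} if its ratio to a local generator at $v$ has non-negative valuation.

Let $T$ be a proper subset of the markings and $K=K_{T^c}$, so that $K_n=K(C^T)$. A \emph{logarithmic form} on $C^T$ is a relative top form $d\log\phi_1\wedge\dots\wedge d\log\phi_{|T|}$ with $\phi_j\in\overline K(C^T)^*$. The next lemma is a local version of the base change argument of \cite{Vi,CZ}.

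\begin{lemma}\label{lem:log}
Suppose that $v$ is non-trivial on $K$. If $\omega$ is a canonical form of $K$ with no pole at $v|_K$, and $\lambda$ is a logarithmic form on $C^T$, then $\omega\otimes\lambda$ is $v$-integral.
\end{lemma}

\begin{proof}
Let $K'/K$ be a finite extension over which the $\phi_j$ are defined. Let $R,S,R',S'$ be the valuation rings of $v$ in $K$, $K_n$, $K'$ and $K'(C^T)$. All four are divisorial. Write $\omega_{S/R}=\omega_S\otimes\omega_R^{-1}$, and similarly for $S'/R'$.

A generator of $\omega_{R'}$ is a wedge product of logarithmic differentials times an element of positive valuation. Its product with $\lambda$ therefore has positive weight at $S'$. That is, $\lambda\in\omega_{S'/R'}$.

The map $R\to S$ is a flat local complete intersection, so its relative dualising module $\omega_{S/R}$ commutes with base change to $R'$. The ring $S\otimes_RR'$ is a domain, and $S'$ is a localisation of its normalisation. Duality for the normalisation gives $\omega_{S'/R'}=\mathfrak c\cdot\omega_{S/R}\otimes S'$, where $\mathfrak c$ is the conductor. As $C^T$ is smooth over $K$, this is the natural identification on relative top forms. Thus $\lambda\in\omega_{S/R}\otimes S'$.
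\end{proof}

Assume $r\geq1$. We call a covariant $\Phi$ of degree one \emph{logarithmic} if $\omega_\Phi$ is a finite sum of terms $\omega\otimes\lambda$. Here $\omega$ is a regular canonical form of $K_{T^c}$ and $\lambda$ is a logarithmic form on $C^T$, for a set $T$ of $r$ markings that may depend on the term. For example, put
\[
\theta_j(a,b)=\frac{w_j[ab]}{[ja][jb]},\qquad\text{so that}\qquad\theta_j(a,b)\,\eta_j=d\log\frac{x_j-x_a}{x_j-x_b}
\]
as relative forms. By Theorem \ref{thm:basic} and \eqref{eq:forget}, a basic covariant on $T^c$ times $\prod_{j\in T}\theta_j(a_j,b_j)$, with $a_j,b_j\notin T$, is logarithmic.

\begin{corollary}\label{cor:criterion}
Let $\Phi$ be a covariant of degree $m$ which is a polynomial in $h,f,x_i,y_i$. Suppose that for every divisorial valuation $v$ of $K_n$ there are logarithmic covariants $\Phi_1,\dots,\Phi_m$ with $v(\Phi/\Phi_1\cdots\Phi_m)\geq0$. Then $\omega_\Phi$ is regular.
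\end{corollary}

\begin{proof}
If $v$ is non-trivial on $K_{T^c}$ for all $T$ of size $r$, apply Lemma \ref{lem:log}. Otherwise $v$ has a centre on the smooth proper $K_{T^c}$-variety $C^T$ for some $T$. There $\omega_\Phi$ is a constant multiple of $\Phi\prod_{j\in T}\eta_j^m$. This form is holomorphic where the $x_j$ are finite, and hence everywhere by ${\rm SL}_2$-covariance.
\end{proof}

The following proposition reduces Theorem \ref{thm:maps}(ii) to $r=1$ and $r=2$.

\begin{proposition}\label{prop:two-points}
Let $m\geq2$ and $n\geq2$. If $K_n^{(m)}=K_n$, then $K_{n+2}^{(m)}=K_{n+2}$.
\end{proposition}

\begin{proof}
Let $x,\tilde x$ be the coordinates of the two new markings, and put $\zeta=dx\wedge d\tilde x/(x-\tilde x)^2$. Let $D=h^2+4f$ if ${\rm char}\,k\neq2$, and $D=h$ otherwise. Its roots $\alpha_a$ are $2g+2$, respectively $g+1$, general points of $\pp^1$. Put $z_a=(\tilde x-\alpha_a)/(x-\alpha_a)$. The forms
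\begin{equation}\label{eq:PT}
\Big(\frac{z_a}{z_b}-1\Big)\zeta=d\log\frac{x-\alpha_a}{x-\tilde x}\wedge d\log\frac{\tilde x-\alpha_a}{\tilde x-\alpha_b}
\end{equation}
are logarithmic on $C\times C$.

Let $e\in\{2,3\}$ if ${\rm char}\,k\neq2$, and $e=1$ otherwise. Consider the Laurent polynomial with integer coefficients
\[
\sum\ \prod_{j=1}^e\frac{(z_{a_j}-z_{b_j})^2}{z_{a_j}z_{b_j}},
\]
where the sum is over all sets of $e$ disjoint pairs $\{a_j,b_j\}$. Divide it by its content, and let $P$ be the resulting non-zero Laurent polynomial over $k$. It is symmetric, and it vanishes to order at least $2e$ where all $z_a$ are equal. Each of its monomials is a product of at most $e$ ratios $z_a/z_b$ with pairwise distinct indices.

Put $s=P(z)\zeta^e$. This form is independent of the coordinate on $\pp^1$ and is defined over $K_n$. It is non-zero because the cross-ratios $z_a/z_1$, $a\neq1$, are algebraically independent over $k$. The function $P(z)D(x)D(\tilde x)$ is a polynomial in $x,\tilde x$ divisible by $(x-\tilde x)^{2e}$, and $dx^e/D(x)$ is holomorphic on the affine curve. So $s$ is holomorphic on $C\times C$.

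Let $v$ be a divisorial valuation of $K_{n+2}$, and put $\mu=\min_{a\neq b}v(z_a/z_b-1)$. Then $v(P(z))\geq e\mu$. For $\mu\leq0$ this follows from the shape of the monomials, and for $\mu>0$ from the order of vanishing. Hence $s$ is a $v$-integral multiple of the $e$-th power of one of the forms \eqref{eq:PT}.

Let $s_m$ be a product of such forms $s$, of total degree $m$. If $\omega$ is a regular $m$-canonical form of $K_n$, then $\omega\otimes s_m$ is regular. Indeed, Lemma \ref{lem:log} applies if $v$ is non-trivial on $K_n$, and otherwise we use that $s_m$ is holomorphic. So $K_{n+2}^{(m)}$ contains $K_n$. By symmetry it contains all $K_{\{1,i\}}$, and these generate $K_{n+2}$.
\end{proof}

\section{The pluricanonical maps of $\HH_{g,n}$}\label{sec:maps}

Put $m_0=2$ if $g\geq3$, and $m_0=3$ if $g=2$. We view $K_n$ as the function field of the model $Y$ from Section \ref{sec:equations}. The fields $K_n^{(m)}$ are stable under permutations of the markings.

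For $\Sigma=\{1,\dots,6\}$, two possible choices of $Q$ in \eqref{eq:basic} are
\begin{equation}\label{eq:twoQ}
([12][34][56])^{g-1}\qquad\text{and}\qquad[13][24][56]\,([12][34][56])^{g-2}.
\end{equation}
Their ratio is a cross-ratio, and its images under permutations of the markings generate $k(B)$.

\begin{proposition}\label{prop:first}
Let $r\in\{1,2\}$ and $m\geq m_0$. There is a non-zero covariant $\Phi$ of degree $m$, depending only on the $x_i$ and $w_i$, such that $\omega_\Phi$ is regular. Moreover, $K_n^{(m)}$ contains $k(B)$ and all ratios $w_i/w_j$.
\end{proposition}

\begin{proof}
Every $m\geq m_0$ is a sum of integers between $m_0$ and $5$, so we may assume $m\leq5$. Then $r(m+2)<n$. Choose distinct markings $a_e$, $b_e$ and $j(e,l)$, for $1\leq e\leq r$ and $l\in\mathbb Z/m$. Put $T_l=\{j(e,l):1\leq e\leq r\}$.

For each $l$ there is a basic covariant $P_l$ on $T_l^c$ whose four Vandermonde factors have product divisible by
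\[
\prod_{e=1}^r[j(e,l+1)\,a_e]\,[j(e,l-1)\,b_e].
\]
Indeed, if $m\geq3$, these brackets form $2r\leq4$ disjoint pairs, which we place in different blocks. If $m=2$, they involve $r$ disjoint triples, which fit in different blocks since $g\geq3$. The covariants $\Phi_l=P_l\prod_e\theta_{j(e,l)}(a_e,b_e)$ are logarithmic. In their product all denominators cancel, and
\[
\Phi=\prod_l\Phi_l=P(x_1,\dots,x_n)\prod_{e,l}w_{j(e,l)}
\]
for a non-zero polynomial $P$. By Corollary \ref{cor:criterion}, $\omega_\Phi$ is regular.

The factor $Q$ of $P_0$ is unconstrained, so \eqref{eq:twoQ} gives $k(B)\subset K_n^{(m)}$. Now transpose $j=j(1,0)$ with a marking $i$ outside all $T_l$. This multiplies $\Phi$ by $w_i/w_j$ times a non-zero element of $k(B)$. By symmetry all $w_i/w_j$ lie in $K_n^{(m)}$.
\end{proof}

\begin{proposition}\label{prop:base}
If $r\in\{1,2\}$ and $m\geq m_0$, then $K_n^{(m)}=K_n$.
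\end{proposition}

\begin{proof}[Proof in characteristic different from two]
On $Y$ we have $w_i=h(x_i)$ for $i\leq g+2$, and $w_i=2y_i+h(x_i)$ for the other $i$. So $w_1,\dots,w_n$ are homogeneous coordinates on $\pp^{n-1}$ over $k(B)$, and Proposition \ref{prop:first} applies.
\end{proof}

The proof in characteristic two is given in the next section. Assuming it, we deduce the main results.

\begin{proof}[Proof of Theorems \ref{thm:kod} and \ref{thm:maps}]
The case $n\leq4g+5$ is Proposition \ref{prop:upper}. For $n=4g+6$, Theorem \ref{thm:basic}, the two choices \eqref{eq:twoQ} and Proposition \ref{prop:upper} give
\[
k(B)\subset K_n^{(1)}\subset K_n^{(m)}\subset k(B).
\]
This proves Theorem \ref{thm:maps}(i), and the Kodaira dimension is $\dim B=4g+3$.

Let $n\geq4g+7$. Propositions \ref{prop:base} and \ref{prop:two-points} give $K_n^{(m)}=K_n$ for $m\geq m_0$. In particular $\HH_{g,n}$ is of general type. Conversely, a regular $m$-canonical form restricts to a holomorphic $m$-differential on the generic curve $C$ over $K_{n-1}$. If $m<m_0$, then $m(g-1)\leq g$, and every such differential is $\eta^m$ times a polynomial in $x$. All ratios of regular forms then lie in $K_{n-1}(x_n)\neq K_n$.
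\end{proof}

\section{Characteristic two}\label{sec:two}

Now let ${\rm char}\,k=2$. Then $w_i=h(x_i)$, so Proposition \ref{prop:first} accounts exactly for the functions on $Y$ that depend only on $h$ and the $x_i$. To recover the $y_i$ we need further logarithmic covariants. We obtain them by enlarging a block, in two different ways.

For the first, let $I$ be a block, $a\in I$, and $j$ a new marking. Put
\[
\ell_a(x)=h'(x)+(g+1)\frac{h(x)}{x-x_a},\qquad\text{so that}\qquad\ell_a\,\eta=d\log\frac{h(x)}{(x-x_a)^{g+1}},
\]
and define
\[
\Delta^+=\Delta(I)\,\ell_a(x_j)+\Delta\big((I\cup\{j\})\setminus\{a\}\big)\,\ell_j(x_a).
\]
The poles along $x_j=x_a$ cancel, so $\Delta^+$ is a polynomial. It is non-zero, because $h(x_a)$, $h(x_j)$, $h'(x_a)$, $h'(x_j)$ are independent linear forms on $V_{g+1}$. Replacing $\Delta(I)$ by $\Delta^+$ in a basic covariant gives a logarithmic covariant.

For the second, let $A$ be a set of $g+3$ markings. Let $a,b\in A$ be distinct, and $J=A\setminus\{a,b\}$. Put
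\[
\Gamma_A=\det\left(1,x_i,\dots,x_i^{g+1},y_i\right)_{i\in A},\qquad\Psi_{ab}=\frac{\Gamma_A}{\prod_{i\in J}[ia][ib]}.
\]

\begin{lemma}\label{lem:psi}
There is a function $\phi$ on $C$, defined over $\overline{K_{\{a,b\}}}$, such that
\[
\Psi_{ab}=\sum_{i\in J}\Delta(J\setminus\{i\})\,\frac{d\log\phi}{\eta}(p_i).
\]
\end{lemma}

\begin{proof}
Let $y=L(x)$ be the line through $p_a$ and $p_b$. The differential
\[
\tau=\frac{[ab]\,(y-L(x))}{(x-x_a)(x-x_b)}\,\eta
\]
has simple poles with residue one at the conjugates $p_a^*,p_b^*$ of $p_a,p_b$, and no other poles. In $\Gamma_A$ we may replace the columns by $1$, $x$, the $(x-x_a)(x-x_b)x^s$ for $0\leq s<g$, and $y-L(x)$. The matrix becomes block triangular, and we find
\[
\Psi_{ab}=\det\left(1,x_i,\dots,x_i^{g-1},(\tau/\eta)(p_i)\right)_{i\in J}.
\]
Multiplication by two is surjective on the Jacobian. So over $\overline{K_{\{a,b\}}}$ there is a function $\phi$ whose divisor is congruent to $p_a^*-p_b^*$ modulo two. Then $\tau-d\log\phi$ is holomorphic, and we may replace $\tau$ by $d\log\phi$ in the determinant. Expanding along the last column gives the formula.
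\end{proof}

Thus, if $a,b$ lie outside a block of a basic covariant, adding one marking to this block and replacing its Vandermonde factor by $\Psi_{ab}$ gives a logarithmic covariant. The two constructions and multiplication by $\theta_j(a,b)$ can be combined, provided they involve disjoint sets of markings.

\begin{lemma}\label{lem:noninvariant}
Let $r\in\{1,2\}$. There is a covariant $\Phi=\Gamma_A\Phi'$ of degree $m_0$, where $\Phi'$ is a non-zero polynomial in $h$ and the $x_i$, such that $\omega_\Phi$ is regular.
\end{lemma}

\begin{proof}
We verify the hypothesis of Corollary \ref{cor:criterion}, first for $r=1$.

\textbf{Case 1:} $g=2$. Label seven of the fifteen markings $1,2,3,a,b,j,j'$, and let $\Pi$ be a matching on the other eight. Put $A=\{1,2,3,a,b\}$. In genus two every matching on fourteen markings is basic. So
\[
\Psi_{ab}[aj][bj']\,\Pi,\qquad\theta_j(a,3)[a1][b2][3j']\,\Pi,\qquad\theta_{j'}(b,3)[a2][b1][3j]\,\Pi
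\]
are logarithmic. Their product is the polynomial $\Phi=\Gamma_Aw_jw_{j'}\Pi^3$.

\textbf{Case 2:} $g\geq3$. Partition the markings into sets $A_0,A_1,\{j\},U$ of sizes $5,g-2,1,3$, and three blocks. Let $\Pi$ be the product of the Vandermonde determinants of these blocks. Let $L$ be a matching on $A_0\cup\{j\}$, and put $A=A_0\cup A_1$. We take
\[
\Phi=\Gamma_A\,w_j\,\Delta(A_1)\,L^{g-3}\,\Delta(U)^{g-1}\,\Pi^2.
\]

Let $v$ be a divisorial valuation. Choose $x$ so that all $x_i$ are integral and the points of $U$ have distinct reductions. For a set $Z$ of markings put $\rho(Z)=\min_{i\neq i'\in Z}v([ii'])$. Any triple $Z$ disjoint from $U$ can be paired with $U$ by a matching of valuation at most $\rho(Z)$. Indeed, there is one of valuation zero unless all of $Z$ has the same reduction as some $u\in U$. In that case we pair $u$ with the point of $Z$ farthest from it.

Choose $a$ in a triple of $A_0$ on which $\rho$ is maximal. Then choose $b\in A_0$ with $v([ab])=\rho(A_0)$, and label the rest of $A_0$ by $1,2,3$. Any two triples in $A_0$ meet. Hence
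\[
\rho_4:=\rho(\{a,1,2,3\})=\rho(\{1,2,3\}),\qquad\rho_5:=\rho(A_0),\qquad\rho_6:=\rho(A_0\cup\{j\})=\rho(\{a,b,j\})
\]
and $\rho_4\geq\rho_5\geq\rho_6\geq0$. Pair $\{a,b,j\}$ with $U$ by a matching $L_1$ with $v(L_1)\leq\rho_6$. Pair $\{1,2,3\}$ with $U$ by a matching $L_2$ with $v(L_2)\leq\rho_4$. For distinct $u,u'\in U$ the covariants
\[
\Phi_1=\Psi_{ab}\,L_1^{g-1}\,\Pi,\qquad\Phi_2=\theta_j(u,u')\,\Delta(A_1\cup\{a,b\})\,L_2^{g-1}\,\Pi
\]
are logarithmic, and
\[
\frac{\Phi}{\Phi_1\Phi_2}=\frac{L^{g-3}\prod_{i=1}^3[ia][ib]}{[ab]\,(L_1L_2)^{g-1}}\cdot\frac{\Delta(U)^{g-1}[ju][ju']}{[uu']}.
\]
The second factor is integral. One bracket of $L$ has both indices in $\{a,1,2,3\}$, so $v(L)\geq\rho_4+\rho_6$. Therefore the first factor has valuation at least
\[
(g-3)(\rho_4+\rho_6)+3\rho_4+3\rho_5-\rho_5-(g-1)(\rho_4+\rho_6)=\rho_4+2(\rho_5-\rho_6)\geq0.
\]

For $r=2$, in both cases, replace one Vandermonde factor of $\Pi$ by $\Delta^+$ throughout. The factors remain logarithmic, $\Phi$ remains a polynomial, and the ratio of $\Phi$ to the product of the factors is unchanged.
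\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base} in characteristic two]
Divide the covariant of Lemma \ref{lem:noninvariant} by that of Proposition \ref{prop:first}. Since $K_n^{(m_0)}$ contains all functions on $Y$ that depend only on $h$ and the $x_i$, it contains $\Gamma_A/w_1$. By symmetry this holds for every $A$. For $A=\{1,\dots,g+2,i\}$ we have $\Gamma_A=y_i\,\Delta(\{1,\dots,g+2\})$ on $Y$. Hence $K_n^{(m_0)}=K_n$.

Finally, replace $r$ of the Vandermonde factors of a basic covariant by $\Delta^+$. The result is a non-zero logarithmic covariant which is a polynomial. By Corollary \ref{cor:criterion} it defines a regular canonical form. Thus $K_n^{(m)}\subset K_n^{(m+1)}$ for all $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unirational}]
It suffices to show that $X_n$ is unirational. Let $K$ be the rational function field generated by the $x_i$ and the coefficients of $h$. The generic fibre of $X_n$ over $K$ is defined in $V_{2g+2}\times\mathbb A^n$ by
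\[
y_i^2+h(x_i)y_i=f(x_i),\qquad i=1,\dots,n.
\]
These equations are additive in $(f,y_1,\dots,y_n)$, so the fibre is a subgroup of a vector group. It is \'etale over $V_{2g+2}$, and it is connected because $X_n$ is irreducible. Over a perfect field a smooth connected unipotent group is split, and so is isomorphic to an affine space as a variety \cite[\S15]{Bo}. Hence the fibre becomes an affine space over $K^{1/2^e}$ for some $e$. This field is again purely transcendental over $k$.
\end{proof}

\end{document}
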